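# Many-body elliptic operators at zero energy: Fredholm criteria and polyhomogeneous parametrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hintz showed that fully elliptic 3b-operators, which are asymptotically translation-invariant along one axis and asymptotically homogeneous away from it, have polyhomogeneous parametrices. We replace the axis by an arbitrary finite family of intersecting subspaces of $\mathbb R^n$. The resulting class of elliptic systems of differential operators includes $N$-body Hamiltonians at zero energy. We prove that full ellipticity is necessary and sufficient for the Fredholm property. The parametrix is always conormal on a resolved double space, with sharp exponents, and it is polyhomogeneous if and only if the indicial roots are constant. We also prove the sharper index set bounds that Hintz anticipated for 3b-pseudodifferential operators.

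## 1. Introduction

Consider on $X=\mathbb R^n$ the generalized $N$-body Hamiltonian
$$\mathsf H=\Delta+V(x)+\sum_{Y\neq0,X}V_Y(x^Y),\qquad V\in\langle x\rangle^{-2}C^\infty(\overline X),\quad V_Y\in\langle x^Y\rangle^{-3}C^\infty(\overline{X/Y}).$$
Here $Y$ runs through a *linear system* $\mathcal S$, that is, a finite family of subspaces which contains $0$ and $X$ and is closed under intersections. We write $x=x_Y+x^Y\in Y\oplus Y^\perp$, identify $Y^\perp=X/Y$, and put $c_Y=\operatorname{codim}Y$. Bars denote radial compactifications, $\Delta\ge0$, and the potentials may be complex.

Away from the collision planes, $\mathsf H$ is approximately homogeneous. Far out along $Y$, it resembles the translation-invariant operator $\Delta_Y+\mathsf H^Y$, where $\mathsf H^Y=\Delta_{X/Y}+\sum_{Y\subset Y'\ne X}V_{Y'}$. If the only collision plane is a line, $\mathsf H$ is the basic example in Hintz's 3b-calculus [H]. For particles in $\mathbb R^3$, the planes have higher dimension and, from four particles on, they intersect. The extension to this case is proposed in [H, Remark 1.5].

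Put
$$w_Y=\Big(\sum_{Y\subset Y'\neq X}\langle x^{Y'}\rangle^{-2}\Big)^{-1/2},\qquad w=w_0 .$$
Let $M$ be the blow-up of $\overline X$ at the spheres $\partial\overline Y$. It has a boundary hypersurface $H_Y$, with defining function $\rho_Y$, for each $Y\ne0$. A *weight* is a tuple $\beta=(\beta_Y)_{Y\neq X}$ of real numbers, and we always set $\beta_X=0$. With $\nu_b$ a positive b-density, define
$$\omega_\beta=\prod_{Y\neq0}\rho_Y^{\beta_0-\beta_Y},\qquad H^k_\beta=\{u: w^{|\mu|}\partial^\mu u\in\omega_\beta L^2(\nu_b),\ |\mu|\le k\}.$$

**Theorem 1.1 ($N$-body Hamiltonians).** *Suppose $c_Y\ge3$ and $0<\beta_Y<c_Y-2$ for $Y\ne0,X$. Then $w^2\mathsf H\colon H^2_\beta\to H^0_\beta$ is Fredholm if and only if both of the following hold.*

1. *For $Y\ne0,X$ and $\kappa\ge0$, the equation $(\mathsf H^Y+\kappa^2)v=0$ has no nonzero solution with $v/w_Y\in L^2(X/Y)$.*
2. *The operator $\Delta_{\mathbb S^{n-1}}+(\langle x\rangle^2V)|_{\partial\overline X}-\lambda(\lambda+2-n)$ is invertible for $\operatorname{Re}\lambda=\beta_0$.*

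*In this case $w^2\mathsf H$ has a polyhomogeneous parametrix, and every tempered solution of $\mathsf Hu=0$ is polyhomogeneous on $M$.*

### 1.1. Overview of the main results

We study operators
$$P=\sum_{|\mu|\le m}a_\mu\,w^{|\mu|}\partial^\mu,\qquad m\ge1, \tag{1.1}$$
whose coefficients are square matrices, smooth on $M$. We always assume that $P$ is *elliptic*: $\sum_{|\mu|=m}a_\mu\xi^\mu$ is invertible on all of $M$ for $\xi\neq0$.

Freezing coefficients at infinity gives model operators, which depend on $Y$ and on a direction $b$ in $Y$. Full ellipticity is a Liouville property of these models (Definition 3.1). Their homogeneous solutions define the indicial roots (Definition 3.2).

Schwartz kernels, taken with respect to $dx'$, live on the analogous compactification $\mathbf M$ of $X\times X$. Its linear system consists of the products $A\times B$, with $A,B\in\mathcal S$, and the diagonals $D_B=\{(y,y):y\in B\}$, with $B\neq0,X$.

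**Theorem 1.2 (Fredholm property and parametrices).**

1. *$P\colon H^m_\beta\to H^0_\beta$ is Fredholm if and only if $P$ is fully elliptic with weight $\beta$. Each connected component of the set of such weights is an open box $\mathcal B=\prod_{Y\ne X}(\beta_Y^-,\beta_Y^+)$, whose finite endpoints are real parts of indicial roots.*

2. *For each such box there is one operator $Q$, bounded $H^0_\beta\to H^m_\beta$ for all $\beta\in\mathcal B$, with $QP=I-\Pi$ and $PQ=I-\Pi'$. Here $\Pi$ projects onto $\ker P$, and $\Pi'$ projects onto a complement of $\operatorname{ran}P$ contained in $C_c^\infty$. The kernel of $Q$ is $Q_0+K$, where $Q_0$ is a symbolic parametrix supported near the diagonal, and*
$$|WK|\lesssim\prod_{(A,B)\ne(0,0)}\rho_{A\times B}^{\,\dim B+\beta'_B-\beta_A}\qquad\text{for all }\beta,\beta'\in\mathcal B,\ W\in\operatorname{Diff}_b(\mathbf M). \tag{1.2}$$

3. *$K$ is polyhomogeneous on $\mathbf M$ if and only if $P$ has constant indicial roots. In this case every tempered distribution $u$ for which $Pu$ is polyhomogeneous on $M$ is itself polyhomogeneous.*

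Suppose $\mathcal S=\{0,\mathcal T,X\}$ with $\mathcal T$ a line. Then (1.1) is a general 3b-differential operator on $\mathbb R^n$, and the weights of [H] are $\alpha_{\mathcal D}=\beta_0$ and $\alpha_{\mathcal T}=\beta_0-\beta_{\mathcal T}$. The roots are automatically constant. For these operators we recover the main theorem [H, Theorem 6.4], add the converse of its Fredholm consequence, and sharpen the exponents. For higher-dimensional planes, that theorem fails without a further hypothesis (§7), and part (3) identifies the exact one.

The exponents in (1.2) are sharp (§7). They also give the Fredholm property on $L^p$ and Hölder spaces (Corollary 5.3). Finally, Proposition 5.4 proves, in the full generality of [H], the improved bounds suggested after [H, Theorem 6.4].

### 1.2. Related literature and future directions

The space $M$ is due to Vasy [V], and we use Kottke's description [Ko] of it. The operators (1.1) are Qb-operators in the sense of Conlon–Degeratu–Rochon [CDR].

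Degeratu–Mazzeo [DM] prove Fredholm theorems on quasi-asymptotically conical (QAC) manifolds for Laplace-type operators under a lower bound on the potential. Kottke–Rochon [KR] construct Qb-double spaces in any depth, and parametrices for certain Dirac operators. They leave general elliptic Qb-operators aside, and note that in higher depth their method gives neither conormality nor polyhomogeneity. Leading order asymptotics of $N$-body threshold bound states are obtained in [BB].

The equivalence of the Fredholm property with the invertibility of limit operators is a known principle [CNQ]. Part (1) reduces it here to a statement about plane waves and determines the set of weights. The main new results are parts (2) and (3).

Our estimates are modelled on [H, §7], and the device of improving weights in small steps occurs in [H, Lemma 6.13]. Commuting with vector fields, and the hypothesis of constant indicial roots, are familiar from Mazzeo's edge theory [Ma].

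Theorem 1.2 does not cover pseudodifferential operators or general QAC manifolds, and we bound the index sets of $K$ without listing them.

### 1.3. Guide to the paper

Background is collected in §2, and the geometry is set up in §3. The three parts of Theorem 1.2 are proved in §§4, 5 and 6, respectively. Examples, including Theorem 1.1, are in §7.

## 2. Compactifications and asymptotic expansions

### 2.1. Many-body compactifications

Let $\mathcal Z$ be a linear system in a Euclidean space $E$. It induces linear systems in each $Z\in\mathcal Z$ and in $E/Z$. Let $M(E)$ be the blow-up of $\overline E$ at the spheres $\partial\overline Z$, in order of increasing dimension. We use the following facts from [Ko].

- The boundary hypersurfaces are $H_Z\cong S(Z)\times M(E/Z)$, $Z\neq0$. Here $S(Z)$ is the unit sphere of $Z$ blown up at its subspheres.
- Hypersurfaces meet exactly when the subspaces form a chain.
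- A linear surjection lifts to a b-fibration if images and preimages of members of the linear systems are again members.

Near an interior point of $H_{Z_1}\cap\dots\cap H_{Z_k}$, where $Z_1\subsetneq\dots\subsetneq Z_k$, write $e=y_1+\dots+y_k+z$ with $y_j\in Z_j\ominus Z_{j-1}$ and $z\perp Z_k$. Local coordinates are $y_j/|y_j|$, $z$, and $\rho_{Z_j}=|y_{j+1}|/|y_j|$, where $|y_{k+1}|:=1$.

Put $r_Z=\langle e^Z\rangle$ and $\ell_Z=(\sum_{Z'\not\supset Z}r_{Z'}^{-2})^{-1/2}$. In a chart, each of these is a smooth positive multiple of some $|y_j|$. Writing $\simeq$ for equality up to such a factor, we read off
$$r_Z^{-1}\simeq\prod_{Z'\not\subset Z}\rho_{Z'},\qquad \ell_Z^{-1}\simeq\prod_{Z'\supset Z}\rho_{Z'},\qquad \nu_b\simeq\prod_Z\rho_Z^{\dim Z}\,de. \tag{2.1}$$
Moreover, $\nabla\ell_Z$ is smooth on $M(E)$, and the vector fields $\ell_Z\partial_v$, $v\in Z$, span the b-vector fields. On $X$ we have $w=\ell_X$.

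Let $t_Z=(\sum_{Z'\subsetneq Z}|(e_Z)^{Z'}|^{-2})^{-1/2}$, a homogeneous function of $e_Z$. Taking $\rho_Z=r_Z/t_Z$ gives a product collar of $H_Z$, in which $R_Z:=e_Z\cdot\partial_{e_Z}=-\rho_Z\partial_{\rho_Z}$.

### 2.2. Conormality and expansions

On a compact manifold with corners, let $\mathcal A^a$ consist of all $u$ with $\operatorname{Diff}_b u\subset\rho^{a-\epsilon}L^\infty$ for every $\epsilon>0$. Let $R_H$ be the radial vector field in a collar of a hypersurface $H$.

We say that $u\in\mathcal A^a$ has an *expansion to order $\tau$* at $H$ if $p(R_H)u\in\rho_H^\tau\mathcal A^a$ near $H$ for some polynomial $p\neq0$. Equivalently, by integration, $u$ is modulo $\rho_H^\tau\mathcal A^a$ a finite sum of terms $\rho_H^z(\log\rho_H)^ku_{z,k}$, with $u_{z,k}\in\mathcal A^a(H)$ and $a_H\le\operatorname{Re}z<a_H+\tau$. This property is preserved by b-differential operators. We call $u$ *classical at $H$* if it has expansions to all orders.

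**Lemma 2.1 (Basic properties).**

1. *A conormal function in $\bigcap_{\epsilon>0}\rho^{a-\epsilon}L^2(\nu_b)$ lies in $\mathcal A^a$.*
2. *If $u$ is classical at $H$, then it is so relative to every $a$ with $u\in\mathcal A^a$. If $u$ is also classical at $H'$, then its coefficients at $H$ are classical at $H\cap H'$.*
3. *$u$ is polyhomogeneous if and only if it is classical at every boundary hypersurface.*

*Proof.* Part (1) is Sobolev interpolation on b-unit boxes. For (2), take geometric means in $p(R_H)u\in\rho_H^\tau\mathcal A^a\cap\mathcal A^{a'}$ with $\tau$ large. This gives any prescribed gain at $H$, with an arbitrarily small loss relative to $a'$ elsewhere. The coefficients are unique, so the first claim follows. Applying it to $p(R_{H'})u$ gives the second. Part (3) is the characterization by radial vector fields in [Me]. ∎

**Lemma 2.2 (Iteration).** *Suppose $L\in L'+\rho_H\operatorname{Diff}_b$ in a collar, with $L'\in\operatorname{Diff}_b$ and $[L',R_H]=0$. Let $u\in\mathcal A^a$ have an expansion to order $\tau-1$, and $Lu$ one to order $\tau$. Let $\chi$ be a cutoff to the collar. Then there is $p\ne0$ such that $v=p(R_H)\chi u$ satisfies $L'v\in\rho_H^\tau\mathcal A^a$. If $v$ has an expansion to order $\tau$, then so does $u$.*

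*Proof.* The function $L'\chi u$ has an expansion to order $\tau$, and $p(R_H)$ commutes with $L'$. ∎

## 3. Geometric setup and full ellipticity

### 3.1. Model operators

Let $Y\ne X$ and $b\in S(Y)$, where $S(0)$ is a point. Restricting the coefficients of $P$ to $\{b\}\times M(X/Y)$ gives
$$N_{Y,b}=\sum a_\mu(b,x^Y)\,w_Y^{|\mu|}\partial^\mu,\qquad N_0=P .$$
Now restrict the coefficients further to $S(X/Y)$, extend them homogeneously, and replace $\langle\cdot\rangle$ by $|\cdot|$ in $w_Y$. This gives the conic operator $N^c_{Y,b}$, defined off the subspaces $Y'$ with $Y\subset Y'\neq X$. Both operators commute with translations along $Y$, and the conic one also commutes with dilations. The *models* of $P$ are all these operators except $N_0$.

When discussing one such operator $N$, we write $w$ for its version of $w_Y$, and $r$ for $\langle x^Y\rangle$, resp. $|x^Y|$. For $\eta\in Y$, let $\hat N(\eta)$ be its action on functions $e^{i\eta\cdot x}v(x^Y)$. A *bounded plane wave* of frequency $\eta$ is a solution $v\ne0$ of $\hat N(\eta)v=0$ with
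$$\|v\|_*:=\sup_{R>0}\|v\|_{L^2(R\le r\le2R)}<\infty .$$
Norms and adjoints refer to Lebesgue measure unless stated otherwise.

By (2.1), $H^0_\beta=\varpi_\beta L^2(X)$, where $\varpi_\beta=\omega_\beta\prod\rho_Y^{-\dim Y/2}$. The operator $P_\beta=\varpi_\beta^{-1}P\varpi_\beta$ is again of the form (1.1). Its models at $Y$ involve only the $\beta_{Y'}$ with $Y'\supset Y$, up to conjugation by a smooth positive function. The weight $c/2=(c_Y/2)_Y$ has $\varpi_{c/2}=1$.

**Definition 3.1 (Full ellipticity).** $P$ is *fully elliptic with weight $\beta$* if no model of $P_\beta$ or $P_\beta^*$ has a bounded plane wave.

In the 3b-case this agrees with [H, Definition 6.3]. Indeed, failure of a condition there produces a bounded plane wave. Conversely, those conditions imply the Fredholm property, hence Definition 3.1 by Theorem 1.2(1).

**Definition 3.2 (Indicial roots).** We call $\lambda\in\mathbb C$ an *indicial root* at $(Y,b)$ if $\hat N^c_{Y,b}(0)$ has a nonzero solution which is homogeneous of degree $-\lambda$ and lies on $S(X/Y)$ in
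$$\prod_{Y\subsetneq Y'\ne X}\rho_{Y'}^{-\beta_{Y'}}L^2(\nu_b).$$
Let $\Lambda_Y$ be the set of all these roots as $b$ varies. The roots are *constant* if every $\Lambda_Y$ has no accumulation point in $\mathbb C$.

We shall see that the roots do not depend on $\beta\in\mathcal B$ and are discrete for each $b$. So they are constant whenever they do not depend on $b$, or $S(Y)$ is finite.

### 3.2. The double space

Write $\mathbf X=X\times X$, let $\mathcal Z$ be its linear system, and let $P$ act in the left variable $x$. Set $\rho_{0\times0}=\rho_{D_X}=1$, $\sigma_A=\prod_B\rho_{A\times B}$, and $\sigma'_B=\prod_A\rho_{A\times B}$. For $A,B\neq0$, (2.1) gives
$$\rho_A(x)\simeq\rho_{D_A}\sigma_A,\qquad\rho_B(x')\simeq\rho_{D_B}\sigma'_B. \tag{3.1}$$
Also $\prod_A\sigma_A=\prod_B\sigma_B'$ is comparable to $(w(x)+|x-x'|)^{-1}$. Unit boxes for the b-vector fields in $x$, resp. $x'$, are parallelepipeds $\Box$, $\Box'$ with volumes
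$$|\Box|\asymp\prod\rho_{A\times B}^{-\dim A},\qquad|\Box'|\asymp\prod\rho_{A\times B}^{-\dim B}. \tag{3.2}$$

**Lemma 3.3 (Commutators).** *The b-vector fields on $\mathbf M$ are spanned by finitely many $W$ such that each $[W,w(x)\partial_{x^j}]$ is a $C^\infty(\mathbf M)$-combination of the $w(x)\partial_{x^i}$.*

*Proof.* A b-vector field $\alpha(x,x')\cdot\partial_x+\alpha'(x')\cdot\partial_{x'}$ has this property if $\partial_x\alpha$ is smooth on $\mathbf M$. We take
$$\ell_{A\times0}\,v\cdot\partial_x\quad(v\in A),\qquad \ell_B(x')\,(\theta\,v\cdot\partial_x+v\cdot\partial_{x'})\quad(v\in B).$$
Here $\theta=\chi((x-x')/\ell_B(x'))$, where $\chi$ has small support and equals $1$ near $0$. For $B=X$ we take $\theta=0$.

We have $\ell_B(x')\simeq\ell_{D_B}$ on $\operatorname{supp}\theta$, and $\ell_B(x')\simeq\ell_{0\times B}$ on $\operatorname{supp}(1-\theta)$. So these are b-vector fields. The first family spans the vertical fields of the right projection $\mathbf M\to M$, and the second projects onto a spanning set. ∎

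## 4. Fredholm theory via estimates

In §4.1, $N$ denotes one of the operators $N_{Y,b}$, $N^c_{Y,b}$ formed from $P_\beta$ or $P_\beta^*$. We say that $N$ is *bounded below* if $\|u\|\lesssim\|Nu\|$ for $u\in C_c^\infty$.

### 4.1. Estimates for the models

Interior estimates on balls of radius comparable to $w$ give
$$\|u\|_m:=\sum_{|\mu|\le m}\|w^{|\mu|}\partial^\mu u\|\lesssim\|Nu\|+\|u\|. \tag{4.1}$$
This remains valid with weights. It also shows that $C_c^\infty$ is dense in the maximal domain of $N$.

By Plancherel's theorem, a $Y$-invariant estimate for $N$ is equivalent to the corresponding estimate for $\hat N(\eta)$, uniformly in $\eta$. In particular, (4.1) controls $w\nabla v$ and $w|\eta|v$. It does so in $\|\cdot\|_*$ as well.

Call $g>0$ *$\delta$-slow* if $|w^{|\mu|}\partial^\mu\log g|\le\delta$ for $1\le|\mu|\le m$.

**Lemma 4.1 (Slow weights).** *Let $0\le h\le1$, and consider the estimate $\|v\|\le C(\|\hat N(\eta)v\|+\|hv\|)$ for $v\in C_c^\infty$.*

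1. *If it holds, there is $\delta>0$ such that $\|gv\|\lesssim\|g\hat N(\eta)v\|+\|ghv\|$ for all $\delta$-slow $g$ and all $v$ with $\|v\|_*<\infty$.*
2. *It is equivalent to the same estimate in the norm $\|\cdot\|_*$.*

*The constants depend only on $C$ and $N$.*

*Proof.* The operator $g\hat Ng^{-1}-\hat N$ has order $m-1$ and coefficients $O(\delta)$. It can thus be absorbed using (4.1), in either norm. This proves (1) if $gv\in L^2$.

Put $g_R=(r/R+R/r)^{-\delta}$. For general $v$, apply this special case to the $O(\delta)$-slow weight $(g^{-1}+(tg_1)^{-1})^{-1}$ and let $t\to\infty$. Part (2) follows from $\|v\|_*\asymp\sup_R\|g_Rv\|$ and $\|v\|^2\asymp\sum_{R\in2^{\mathbb Z}}\|g_Rv\|_*^2$. ∎

In particular, a model which is bounded below has no bounded plane waves.

**Lemma 4.2 (Localization).** *Suppose all models at all $Y'\supsetneq Y$ are bounded below. Then $N=N_{Y,b}$ and $N=N^c_{Y,b}$ satisfy*
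$$\|u\|\lesssim\|Nu\|+\|(w/r)u\|. \tag{4.2}$$

*Proof.* For a unit vector $\theta\in X/Y$, let $Y'$ be the smallest member of $\mathcal S$ containing $Y$ and $\theta$. If $Y'=X$, then $w\asymp r$ in a conic neighborhood of $\theta$.

Otherwise let $b'=(b,\theta)\in S(Y)\times S(Y'/Y)\subset S(Y')$. In a small conic neighborhood of $\theta$, the coefficients of $N^c_{Y,b}$ are uniformly close to those of $N^c_{Y',b'}$. The same holds for $N_{Y,b}$ and $N_{Y',b'}$ if also $r$ is large. So $N$ is bounded below on functions supported there. In the non-conic case, $w\asymp r$ for bounded $r$.

Now use a finite partition of unity. Its commutators with $N$ are $w/r$ times operators of order $m-1$, and these are controlled by (4.1) with weight $w/r$. ∎

**Lemma 4.3 (Indicial families).** *Let $L$ be $\hat N^c_{Y,b}(0)$ on $E=X/Y$, or $N^c_{Y,b}$ on $E=X$. Suppose $L$ and $L^*$ satisfy (4.2), with $r$ the norm on $E$. Let $I(\lambda)$ be the operator on the unit sphere induced by $L$ on functions homogeneous of degree $-\lambda$.*

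*Then $I(\lambda)$, from the Sobolev space with norm $\|\cdot\|_m$ to $L^2$, is Fredholm of index $0$. In each vertical strip it is invertible for large $|\operatorname{Im}\lambda|$, with inverse uniformly bounded on $L^2$.*

*Proof.* Conjugation by a power of $r$ changes $L$ by $w/r$ times an operator of order $m-1$, and so preserves (4.2). The Mellin transforms of (4.2) and (4.1) give, in each strip,
$$\|v\|\lesssim\|I(\lambda)v\|+\|wv\|,\qquad|\lambda|\,\|wv\|\lesssim\|I(\lambda)v\|+\|v\|.$$
On the sphere, $w$ tends to $0$ at the singular set, so multiplication by $w$ is compact from the Sobolev space to $L^2$. Hence $I(\lambda)$ is semi-Fredholm, and it is bounded below for large $|\operatorname{Im}\lambda|$. The same holds for the adjoint. ∎

By Plancherel's theorem, it follows that $N^c_{Y,b}$ has a bounded plane wave of frequency $0$ exactly when $P$ has an indicial root at $(Y,b)$ with real part $\beta_Y$. All estimates are stable under small perturbations, and $S(Y)$ is compact, so they are uniform in $b$. In particular, $\operatorname{Re}\Lambda_Y$ is closed.

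**Lemma 4.4 (Compactness).** *Suppose $N_{Y,b}$ and $N^c_{Y,b}$ satisfy (4.2).*

1. *If $N^c_{Y,b}$ has no bounded plane waves, it is bounded below. If moreover $N_{Y,b}$ has none, it is bounded below too.*
2. *Suppose $N^c_{Y,b}$ has no bounded plane wave of frequency $0$. Then for either operator $N$ and each fixed $\eta$, there is $C$ with*
$$\|v\|\le C\big(\|\hat N(\eta)v\|+\|1_{\{C^{-1}\le r\le C\}}(w/r)v\|\big). \tag{4.3}$$

*Proof.* By Lemma 4.1 we may work with $\|\cdot\|_*$. If (1) fails, there are $\eta_j$ and $v_j$ with $\|v_j\|_*=1$ and $\|\hat N(\eta_j)v_j\|_*\to0$. By (4.2), there are $\epsilon>0$ and shells $R_j\le r\le2R_j$ such that $v_j$ has norm at least $\epsilon$ on the part of the shell where $w\ge\epsilon R_j$. By (4.1), $R_j|\eta_j|$ is then bounded.

If $N=N_{Y,b}$ and $R_j$ is bounded, a subsequence converges in $L^2_{\rm loc}$ to a bounded plane wave of $N$. In all other cases, a subsequence of $R_j^{c_Y/2}v_j(R_j\,\cdot)$ converges in $L^2_{\rm loc}$, off the singular set, to a bounded plane wave of $N^c_{Y,b}$ with frequency $\lim R_j\eta_j$. In both cases the limit is nonzero by Rellich's theorem. This is a contradiction.

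If (4.3) fails for every $C$, the same argument applies with $\eta_j=\eta$ and with $R_j\to0$ or $R_j\to\infty$. Since $R_j|\eta|$ is bounded, the limiting frequency is $0$. ∎

### 4.2. Proof of Theorem 1.2(1)

• *Sufficiency.* By downward induction on $Y$, Lemmas 4.2 and 4.4(1) show that all models of $P_\beta$ and $P_\beta^*$ are bounded below. Lemma 4.4(2) for $Y=0$ gives a compact set $\Omega$ with
$$\|u\|_m\lesssim\|P_\beta u\|+\|u\|_{L^2(\Omega)}, \tag{4.4}$$
and likewise for $P_\beta^*$. Hence $P$ is Fredholm.

• *Necessity.* If $P$ is Fredholm, then (4.4) holds for $P_\beta$ and $P_\beta^*$. Insert $\phi(x-tb)$, with $\phi\in C_c^\infty$ and $b$ in the interior of $S(Y)$, and let $t\to\infty$. This shows that $N_{Y,b}$ is bounded below, uniformly in $b$, and hence for all $b\in S(Y)$.

Inserting $\phi(x/t)$ into this bound, or into (4.4) if $Y=0$, gives the same for $N^c_{Y,b}$. So there are no bounded plane waves.

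• *The set of weights.* Start from a fully elliptic weight. Assume inductively that the conditions at all $Y'\supsetneq Y$ hold on $\prod_{Y'\supsetneq Y}(\beta^-_{Y'},\beta^+_{Y'})$. Then (4.2) holds at $Y$ on this box, for every $\beta_Y$.

A small change of the $\beta_{Y'}$, with $\beta_Y$ fixed, conjugates the models by a slow weight $g$ with $g^{\pm1}\lesssim r/w$. By Lemma 4.1(1) and (4.2), the homogeneous solutions in Definition 3.2 are unchanged. So $\Lambda_Y$ is constant on the box.

Let $(\beta_Y^-,\beta_Y^+)$ be the component of $\mathbb R\setminus\operatorname{Re}\Lambda_Y$ containing the initial $\beta_Y$. On the enlarged box, (4.3) holds. By Lemma 4.1(1), the bounded plane waves of each model and frequency are then locally independent of the weight, so there are none. At a finite endpoint there is one. This completes the induction. ∎

Note that $\beta_0$ may be moved to any point outside the discrete set $\operatorname{Re}\Lambda_0$ without destroying full ellipticity.

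## 5. The parametrix and its conormality

### 5.1. Construction

The index of $P$ is constant on $\mathcal B$. Enlarging the space can only enlarge the kernel and shrink the cokernel, and two nearby weighted spaces lie in a common third one. So the kernel and the annihilator of the range do not depend on $\beta\in\mathcal B$.

Choose bases $u_j$ and $v_i$ of these two spaces, and dual systems $\psi_j,\phi_i\in C_c^\infty$. Put
$$\Pi=\sum u_j\langle\cdot,\psi_j\rangle,\qquad\Pi'=\sum\phi_i\langle\cdot,v_i\rangle.$$
Define $Q$ by $PQ=I-\Pi'$ and $\Pi Q=0$. Then $QP=I-\Pi$, the restriction of $Q$ to $C_c^\infty$ is independent of $\beta$, and $Q^*$ is an operator of the same kind for $P^*$.

In the charts of §2.1, the variables $x'$ and $\zeta=(x-x')/w(x')$ identify a neighborhood of the lifted diagonal in $\mathbf M$ with $M\times\{|\zeta|<2\varepsilon_0\}$. This neighborhood meets only the hypersurfaces $H_{D_B}$ and $H_{X\times X}$. There $P$ is a smooth family of elliptic operators in $\zeta$.

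The usual symbolic construction gives a kernel $Q_0=w(x')^{-n}q(x',\zeta)$, conormal at $\zeta=0$ and supported in $|\zeta|<\varepsilon_0/2$, with $PQ_0=I-T$. Here $w(x')^nT$ is smooth on $\mathbf M$ and has the same support. Then
$$K=Q-Q_0=QT-\Pi Q_0,\qquad PK=T-\Pi'. \tag{5.1}$$

### 5.2. Proof of Theorem 1.2(2)

Conjugating $P$, we assume from here through §6 that $c/2\in\mathcal B$.

**Lemma 5.1 (Conormality of solutions).** *If $u\in L^2$ and $\operatorname{Diff}_b(M)Pu\subset L^2$, then $\operatorname{Diff}_b(M)u\subset L^2$. In particular, all b-derivatives of $u$ are $O(w^{-n/2})$.*

*Proof.* For $W=\ell_Y\partial_v$ with $v\in Y$, the commutator $[W,P]$ is of the form (1.1). Put $W_t=(\ell_Y^{-2}+t^{-2})^{-1/2}\partial_v$ for $t\geq1$. The commutators $[W_t,P]$ have coefficients which are bounded, with all b-derivatives, uniformly in $t$.

Since $W_t$ has bounded coefficients, elliptic regularity lets us apply (4.4) to $W_tu$. The resulting bound is uniform in $t$, so $Wu\in L^2$. Induction gives the higher derivatives. The last claim is Sobolev embedding on balls of radius comparable to $w$. ∎

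This applies to $u_j$ and $v_i$. It also applies to $Q(x,\cdot)^*$ for $x$ in a compact set: after a cutoff near infinity, this is a smooth family in $L^2$ which $P^*$ maps into $C_c^\infty$. Consequently,
$$|WK|\lesssim w(x')^{-n/2}\qquad\text{for }x\in\Omega,\ W\in\operatorname{Diff}_b(\mathbf M). \tag{5.2}$$

**Lemma 5.2 (Conormality of the kernel).** *For $W\in\operatorname{Diff}_b(\mathbf M)$ we have $|WK|\lesssim\rho^a$, where*
$$a_{D_B}=0,\qquad a_{A\times B}=\tfrac12\dim A\quad(B\ne X),\qquad a_{A\times X}=\tfrac12(n+\dim A). \tag{5.3}$$

*Proof.* Let $W$ be a product of $k$ of the vector fields in Lemma 3.3. By (5.1) and Lemma 5.1, $\|WK(\cdot,x')\|_m$ is finite for each $x'$.

The function $PWK$ equals $W(T-\Pi')$ plus terms $P'W'K$, where $P'$ has order $m$ in $w\partial_x$ and $W'$ is a product of fewer than $k$ of these fields. Also $\|W(T-\Pi')(\cdot,x')\|\lesssim w(x')^{-n/2}$. So (4.4), (5.2) and induction on $k$ give
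$$\|WK(\cdot,x')\|_m\lesssim w(x')^{-n/2}.$$
Sobolev embedding on $\Box$ yields $|WK|\lesssim|\Box|^{-1/2}w(x')^{-n/2}$. By (3.2), this is the claim. ∎

The exponents (5.3) agree with (1.2) at $H_{D_B}$ and $H_{X\times X}$. It remains to improve the others in the region $|\zeta|\geq\varepsilon_0$.

• *A two-weight estimate.* Fix $(x_0,x_0')$ in this region, and put $d=|x_0-x_0'|$. Let $U,U'$ be the balls of radius $d/3$ around the two points. On $U\times U'$ the functions $r_{D_B}$ and $|x-x'|$, and hence the $\rho_{D_B}$, are comparable to constants.

By (3.1), up to bounded factors, $\sigma_A$ depends there only on $x$ and $\sigma'_B$ only on $x'$. Moreover,
$$\omega_\beta(x)\asymp C_\beta\,\sigma^{-\beta},\qquad\omega_\beta(x')\asymp C_\beta\,\sigma'^{-\beta},\qquad w(x)/d\asymp\prod_{A\ne X}\sigma_A,$$
with the same constant $C_\beta$ in the first two relations.

Let $f$ be supported in $U'$, with $\|\sigma'^{\beta'}f\|_{L^2(\nu_b)}=1$, and put $u=Qf$. Then $\|\sigma^{\beta'}u\|_{L^2(U,\nu_b)}\lesssim1$, and $Pu=-\Pi'f$ on $U$.

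If $\chi$ cuts off to a smaller concentric ball, then $[P,\chi]$ is $w/d$ times an operator of order $m-1$. Applying (4.4) to $\chi u$ therefore lets us lower each $\beta'_A$, $A\neq0$, by up to $1$, as long as we stay in $\mathcal B$. The compactly supported terms are harmless, since $\sigma_A\asymp1$ on their support for $A\ne0$. After finitely many steps we obtain, on a smaller ball,
$$\|\sigma^\beta u\|_{L^2(\nu_b)}\lesssim1 \tag{5.4}$$
for any $\beta\in\mathcal B$ with $\beta_0=\beta_0'$. The last restriction can be dropped, because $\sigma_0\asymp1$ if $|x_0|\ge|x_0'|$, and $\sigma_0'\asymp1$ otherwise.

• *Pointwise bounds.* Let $\mu$ be the right side of (1.2) at $(x_0,x_0')$. Let $\phi,\phi'$ be supported in small boxes $\Box,\Box'$ around $x_0,x_0'$. Converting (5.4) to Lebesgue measure with (2.1) and (3.2) gives
$$|\langle K\phi',\phi\rangle|\lesssim\mu\,(|\Box||\Box'|)^{1/2}\|\phi\|\|\phi'\|.$$
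So after rescaling $\Box\times\Box'$ to unit size, the Fourier coefficients of $K$, localized by a product cutoff, are $O(\mu)$. By Lemma 5.2, all its derivatives are $O(\rho^a)$.

Interpolation gives $|K|\lesssim\mu+\mu^{1-\theta}(\rho^a)^\theta$ for every $\theta>0$. The quotient $\rho^a/\mu$ involves only the $\rho_{A\times B}$ with $(A,B)\ne(X,X)$. The loss is therefore absorbed by slightly decreasing $\beta$ and increasing $\beta'$. A second interpolation, on b-unit boxes of $\mathbf M$, bounds $WK$ in the same way. This proves (1.2). ∎

### 5.3. Consequences

**Corollary 5.3 ($L^p$ and Hölder spaces).** *Let $\beta\in\mathcal B$, $1<p<\infty$ and $0<\theta<1$. Define Sobolev and Hölder spaces using the metric $w^{-2}dx^2$ and the measure $\nu_b$. Then $P\colon\omega_\beta W^{m,p}\to\omega_\beta L^p$ and $P\colon\omega_\beta C^{m,\theta}\to\omega_\beta C^{0,\theta}$ are Fredholm, with the same kernel and index as on $H^m_\beta$.*

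*Proof.* By (1.2) and (3.2), for some $\epsilon>0$,
$$\omega_\beta(x)^{-1}|K|\,\omega_\beta(x')\lesssim|\Box'|^{-1}\prod_{(A,B)\neq(X,X)}\rho_{A\times B}^\epsilon .$$
For fixed $x$, the dyadic sizes of these $\rho_{A\times B}$ determine the remaining defining functions by (3.1). They thus confine $x'$ to boundedly many boxes $\Box'$, and the integral in $x'$ is bounded. The other half of Schur's test, with respect to $\nu_b$, is symmetric.

Hence $Q$ is bounded on $\omega_\beta L^p$ for $1\le p\le\infty$, and interior estimates give the gain of $m$ derivatives. The identities $QP=I-\Pi$ and $PQ=I-\Pi'$ persist by density, or, for Hölder spaces, by inclusion into Sobolev spaces with a nearby weight. ∎

The next result uses the notation of [H, §§5–6].

**Proposition 5.4 (3b-pseudodifferential operators).** *Let $P\in\Psi^m_{\rm 3b}$ be fully elliptic on an arbitrary 3b-single space, and put $a^\pm=a^\pm_{\mathcal D}(\alpha_{\mathcal D})$. In [H, Theorem 6.4] one can take $Q=Q'$, remainders of finite rank, and*
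$$\operatorname{Re}\mathcal E_{{\rm lb}_{\mathcal D}}\ge a^+,\qquad\operatorname{Re}\mathcal E_{{\rm rb}_{\mathcal D}}\ge-a^-,$$
$$\operatorname{Re}\mathcal E_{{\rm lb}_{\mathcal T}}\ge a^+-\beta^-_{\mathcal T},\qquad\operatorname{Re}\mathcal E_{{\rm rb}_{\mathcal T}}\ge-a^-+\beta^+_{\mathcal T}+1 .$$

*Proof.* By [H, Theorem 6.15], $P$ is Fredholm for all $(\alpha_{\mathcal D},\beta)\in(a^-,a^+)\times(\beta_{\mathcal T}^-,\beta_{\mathcal T}^+)$, its kernel and cokernel are polyhomogeneous, and its generalized inverse $G$ lies in the large 3b-calculus.

The construction of §5.1 gives a single operator $Q=(I-\Pi)G(I-\Pi')$ for this whole box. It differs from $G$ by a finite rank operator with polyhomogeneous kernel, so it lies in the large calculus too. That difference has order $>0$ at ${\rm ff}_{\mathcal D}$ and order $>1$ at ${\rm ff}_{\mathcal T}$ and ${\rm if}$. So the bounds for $G$ at these three faces persist.

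Test the boundedness of $Q$ on bump functions supported in b-unit boxes. At the interior of each of the other faces, every term in the expansion of $Q$, as a right b-density, must then vanish at least to the order of the quotient of the left and right weights. These orders are $\alpha_{\mathcal D}$, $-\alpha_{\mathcal D}$, $\alpha_{\mathcal D}-\beta$, $\beta-\alpha_{\mathcal D}$ at the four faces in the statement, and $-\beta$, $\beta$ at ${\rm lf}$, ${\rm rf}$.

Passing to 3b-densities adds $1$ at ${\rm rb}_{\mathcal T}$ and ${\rm rf}$. Now optimize over the box. The same test applies to $\Pi$ and $\Pi'$. ∎

## 6. Polyhomogeneity

We regard $PK=T-\Pi'$ as a family of equations in $x$ and remove the terms in the expansion of $K$ one at a time. Their coefficients solve equations of the same type on boundary faces, which permits an induction.

### 6.1. Models on the double space

For $Z=A\times B$ or $Z=D_B$, call $\tilde Z=Z+(X\times0)=X\times B$ the *class* of $Z$. Call $Z$ *inner* if $Z\neq\tilde Z$. Put $E_Z=\tilde Z/Z$, which is $X/A$, resp. $X$.

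For inner $Z$ and $b\in S(Z)$, let $L_{Z,b}$ act on functions on $\mathbf X/Z$, along $E_Z$, as $\hat N_{A,b}(0)$, resp. $N_{B,b}$. Here $b$ also denotes its image in $S(A)$, resp. $S(B)$. Let $L^c_{Z,b}$ be the conic version.

Near an inner hypersurface $H_Z$, the field $w(x)\partial_v$, $v\in Z$, is $\rho_Z$ times a b-vector field, by (2.1). Hence, modulo $\rho_Z\operatorname{Diff}_b$, the operator $P$ equals $L_{Z,b}$ near $H_Z$ if $Z$ is inner, and equals $N_0^c$ if not. These models commute with $R_Z$. The same relations hold between $L_{Z_0,b}$ and its models at $Z\supsetneq Z_0$, and between the conic versions.

Let $a=(a_Z)_{Z\supsetneq Z_0}$ be a weight on $M(\mathbf X/Z_0)$, and set $a_{Z_0}=0$. Put $\gamma_Z=a_{\tilde Z}-a_Z$. We call $a$ *admissible* if
$$|\gamma_Z-\tfrac12\dim E_Z|<\delta_0\quad\text{for all inner }Z\supset Z_0,$$
where $\delta_0>0$ is small and fixed. The weight (5.3) is admissible.

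**Lemma 6.1 (Fiberwise estimate).** *For inner $Z_0$ and admissible $a$, we have $\|v\|\lesssim\|L_{Z_0,b}v\|$ in $\rho^aL^2(\nu_b)$, uniformly in $b$. If $Z_0=0\times B$, one adds $\|1_\Omega(x)v\|$ on the right. The estimate holds for all $v$ which lie in this weighted space on each fiber.*

*Proof.* For each class other than $\tilde Z_0$, the product of the $\rho_Z$ in that class is, up to a smooth positive factor, a function of $x'$. So by (2.1), the space $\rho^aL^2(\nu_b)$ is Lebesgue $L^2$, weighted by a function of $x'$ times $\prod\rho_Z^{O(\delta_0)}$. The first factor commutes with the operator, and the second is slow. Apply Lemma 4.1 to the lower bounds for the models, or to (4.4), and integrate over the fibers. ∎

**Lemma 6.2 (Crossing indicial roots).** *Suppose the indicial roots are constant. Let $Z$ be inner, and let $s$ be the radial variable on $E_Z$. Put*
$$\mathcal L_\tau=s^{-\tau}\prod_{Z\subsetneq Z'\subsetneq\tilde Z}\rho_{Z'}^{-\gamma_{Z'}}\,L^2\big(\tfrac{ds}s\,\nu_b\big)$$
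*on $\mathbb R_+\times S(E_Z)$, with admissible $\gamma_{Z'}$. Given $\tau,\tau'$, there is a polynomial $q\ne0$ with the following property.*

*If $v\in\mathcal L_\tau$ and $L^c_{Z,b}v\in\mathcal L_\tau\cap\mathcal L_{\tau'}$, together with all their $s\partial_s$-derivatives, then $q(s\partial_s)v\in\mathcal L_{\tau'}$. The polynomial and the corresponding estimate are uniform in $b$, and locally uniform in the weights.*

*Proof.* Conjugating with a weight in $\mathcal B$, we may assume that the weight on the sphere is that of Lebesgue measure. Lemma 4.3 applies to $L^c_{Z,b}$. We first show that the poles of $I(\lambda)^{-1}$ lie in a discrete set independent of $b$. For $Z=A\times B$, this is the hypothesis.

For $Z=D_B$, let $u\ne0$ solve $N^c_{B,b}u=0$, be homogeneous of degree $-\lambda$, and be $L^2$ on the sphere. Since $N^c_{B,b}$ is bounded below, $\operatorname{Re}\lambda\ne n/2$. Suppose $\operatorname{Re}\lambda<n/2$, so that $u\in L^2_{\rm loc}(X)$.

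For $\chi\in C_c^\infty(X)$, the function $N^c_{B,b}(\chi u)=[N^c_{B,b},\chi]u$ carries a factor $w$. By elliptic regularity, its derivatives along $B$ therefore lie in $L^2$. Applying the lower bound to difference quotients gives $\partial_yu\in L^2_{\rm loc}$ for $y\in B$. By iteration, all $\partial_y^\mu u$ lie in $L^2_{\rm loc}$.

By homogeneity these derivatives vanish for large $|\mu|$. A nonzero derivative of maximal order is $B$-invariant, so $\lambda\in\Lambda_B-\mathbb N_0$. If $\operatorname{Re}\lambda>n/2$, the same argument for the adjoint, together with the vanishing of the index, gives $\lambda\in\Lambda_B+\dim B+\mathbb N_0$.

Thus each strip contains only finitely many possible poles. Their orders are bounded. Indeed, reduce $I(\lambda)$ locally to a finite matrix. The number of zeros of its determinant bounds the order of the pole, and is locally constant in the parameters by Rouché's theorem.

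So for suitable $q$, the family $q(-\lambda)I(\lambda)^{-1}$ is holomorphic in the strip. By the maximum principle and Lemma 4.3, it is polynomially bounded, uniformly in the parameters. Now shift the contour in the inverse Mellin transform. ∎

### 6.2. The induction over boundary faces

Assume that the roots are constant, and fix a class $\Gamma=X\times B$. We consider pairs $(F,L)$ of two kinds:

- $F=\mathbf M$ and $L=P$, in which case we set $Z_0=0$;
- $F=S\times M(\mathbf X/Z_0)$ is an intersection of inner hypersurfaces of class $\Gamma$, the largest subspace being $Z_0$. Here $S$ is $S(Z_0)$ or a face of it, and $L=L_{Z_0,b}$ with $b\in S$.

Call a hypersurface $F\cap H_Z$ *upper* if $Z\supsetneq Z_0$, and *lower* otherwise. Weights at lower hypersurfaces are unrestricted.

**Proposition 6.3 (Regularity in one class).** *Let $u\in\mathcal A^a(F)$ with $a$ admissible.*

1. *If $Lu$ is classical at a lower hypersurface of class $\Gamma$, then so is $u$.*
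2. *If $Lu$ is classical at all upper hypersurfaces of class $\Gamma$, then so is $u$.*

*When $F=\mathbf M$ and $B\ne0$, we assume in addition that $\chi(x)u$ is classical at $H_{0\times B}$ for all $\chi\in C_c^\infty$. When $F=\mathbf M$ and $B=0$, the value of $\gamma_0$ may be arbitrary.*

*Proof.* For (1), such a hypersurface $H$ exists only if $Z_0=A\times B$ with $A\ne0$. So Lemma 6.1 has no error term. Let $L'$ be the family obtained by restricting $b$ to $H$. It commutes with functions on $S$, so Lemmas 6.1 and 2.1(1) show that $L'v\in\rho_H^\tau\mathcal A^a$ implies $v\in\rho_H^\tau\mathcal A^a$. Lemma 2.2 then gives expansions to all orders.

We prove (2) by downward induction on $Z_0$. Let $\mathcal I$ be the set of upper hypersurfaces of class $\Gamma$. Fix $\delta\in(0,1)$ smaller than the margin in the admissibility inequalities. The main step is to show that for each $Z\in\mathcal I$,
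$$u=u'+u'',\qquad u'\in\mathcal A^a\text{ classical at }\mathcal I,\qquad u''\in\rho_Z^\delta\mathcal A^a. \tag{6.1}$$

• *Existence of a partial expansion.* Let $L'$ be the model of $L$ at $H_Z$. By Lemma 2.2, $v=p(R_Z)\chi u$ satisfies $L'v\in\rho_Z^\delta\mathcal A^a$. There are three cases.

(a) $Z$ is inner, so $L'=L_{Z,b'}$. On each fiber of the collar, $v$ has compact support. Lemmas 6.1 and 2.1(1) give $v\in\rho_Z^\delta\mathcal A^a$. If $Z=0\times B$, the additional hypothesis lets us choose $p$ so that the error term in Lemma 6.1 has this decay as well.

(b) $Z=\Gamma$, $F=\mathbf M$ and $B\neq0$. Then $Pv\in\rho_Z^\delta\mathcal A^a$, and $v$ vanishes for $x\in\Omega$. For fixed $x'$, $\rho_Z$ is bounded below. Lemma 6.1 for $P$ again gives $v\in\rho_Z^\delta\mathcal A^a$.

(c) $Z=\Gamma=\tilde Z_0$, so $L'=L^c_{Z_0,b}$. Let $s$ be the radial variable on $E_{Z_0}$ divided by $\langle x'^B\rangle$. In the collar, $s^{-1}\simeq\rho_\Gamma\prod_{Z_0\subsetneq Z'\subsetneq\Gamma}\rho_{Z'}$. Hence, up to a function of the parameters,
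$$\rho_\Gamma^\delta\rho^a\simeq s^{-a_\Gamma-\delta}\prod\rho_{Z'}^{-\gamma_{Z'}-\delta},\qquad\rho^a\lesssim s^{-a_\Gamma}\prod\rho_{Z'}^{-\gamma_{Z'}-\delta}.$$
Lemmas 6.2 and 2.1(1) give $q(R_\Gamma)v\in\rho_\Gamma^\delta\mathcal A^a$.

In all cases, $u$ has an expansion to order $\delta$. With $t=t_Z$ formed in $\mathbf X/Z_0$, we write it as
$$u'=\chi\sum t^{-z}(\log t)^k\,u_{z,k},\qquad a_Z\le\operatorname{Re}z<a_Z+\delta.$$
It remains to show that each $u_{z,k}$ is classical at the hypersurfaces $H_Z\cap H_{Z'}$, $Z'\in\mathcal I$. The coefficients of $Lu$ have this property by Lemma 2.1(2). Since $\delta<1$, the difference $L-L'$ does not contribute to them.

• *Coefficients at an inner hypersurface.* Here $t$ commutes with $L'$. So $L_{Z,b'}u_{z,k}$ is the corresponding coefficient of $Lu$.

The weight of $u_{z,k}$ at $Z'\supsetneq Z$ is $a_{Z'}-\operatorname{Re}z$. This leaves $\gamma_{Z'}$ unchanged and replaces $\gamma_Z$ by $a_\Gamma-\operatorname{Re}z$, so it is admissible. On $F\cap H_Z$, the set $\mathcal I$ contains all upper hypersurfaces of class $\Gamma$, and its other members are lower. The inductive hypothesis and part (1) apply.

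• *Coefficients at $H_\Gamma$.* The function $U=t^{-z}u_{z,k}$ is homogeneous on $\Gamma/Z_0$, with the other variables as parameters. The function $L'U$ is given by a coefficient of $Lu$, plus b-derivatives of the terms with the same $z$ and larger $k$. By downward induction on $k$, we may assume that $L'U$ is classical at each inner $Z'\in\mathcal I$.

Near $H_{Z'}$, restrict $U$ to the cross-section $t_{Z'}=1$. There the radial variable of $E_{Z'}$ is a defining function of $H_{Z'}$, and $L'$ equals $L^c_{Z',b'}$ modulo $\rho_{Z'}\operatorname{Diff}_b$. The weights of $U$ on $S(E_{Z'})$ are $a_{Z''}-\operatorname{Re}z$, which lie within $\delta$ of $-\gamma_{Z''}$. Lemmas 2.2, 6.2 and 2.1(1) therefore give expansions to all orders at $H_{Z'}$, with all other weights fixed. This proves (6.1).

• *Conclusion.* The function $Lu''=Lu-Lu'$ is again classical at $\mathcal I$, relative to the improved weight by Lemma 2.1(2). The additional hypothesis, where present, also passes to $u''$.

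Apply (6.1) once for each $Z\in\mathcal I$. This raises all $a_Z$, $Z\in\mathcal I$, by $\delta$, and so restores all $\gamma_Z$ with $Z\supsetneq Z_0$. The remaining quantity $\gamma_{Z_0}$ was used only in case (b), where it does not change. So the cycle can be repeated indefinitely with the same $\delta$.

Thus, for every $j$, $u$ is the sum of a function classical at $\mathcal I$ and an element of $(\prod_{\mathcal I}\rho_Z)^{j\delta}\mathcal A^a$. Hence $u$ is classical at $\mathcal I$. ∎

### 6.3. Proof of Theorem 1.2(3)

• *Solutions.* Assume that the roots are constant. Let $u$ be tempered, with $Pu$ polyhomogeneous. Interior estimates on unit balls show that $u$ is polynomially bounded.

For a sufficiently negative $\beta_0\notin\operatorname{Re}\Lambda_0$, and with the other weights fixed, Lemma 5.1 for $P_\beta$ shows that $u$ is conormal. Apply Proposition 6.3 with $B=0$ to $u(x)\psi(x')$, where $\psi\in C_c^\infty$. It shows that $u$ is polyhomogeneous. The same argument applies to smooth families of solutions with parameters in a compact subset of $X$.

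• *Sufficiency.* By Lemma 4.3, the roots of $P^*$ at $Y$ are the numbers $c_Y-\bar\lambda$, so they are constant too. By the first step for $P^*$, the $v_i$ are polyhomogeneous. So is $\chi(x)K$ for $\chi\in C_c^\infty$, by the observation preceding (5.2).

Thus $PK=T-\Pi'$ is polyhomogeneous on $\mathbf M$, and $K$ has the admissible weight (5.3). Proposition 6.3, applied to each class in turn, shows that $K$ is classical at every hypersurface.

• *Necessity.* Suppose $K$ is polyhomogeneous. The set $\Lambda_0$ is always discrete, so fix $Y\ne0,X$.

At $H_{D_Y}\cap H_{X\times X}$, take the term of $Q$ of order $(0,n)$. By (1.2) it carries no logarithm. It is a family of kernels $G_b$, $b\in S(Y)$, with $N^c_{Y,b}G_b=I$. These kernels are polyhomogeneous with index sets independent of $b$, and they inherit (1.2).

Choose $\beta,\beta'\in\mathcal B$ with $\beta_A<c_A/2<\beta'_A$ for all $A\neq X$. Let $\phi\in C_c^\infty$ be supported off the singular set. Then $u=G_b\phi$ satisfies
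$$|u|\lesssim\langle x\rangle^{-\dim Y-(\beta'_Y-\beta_Y)}\,|x^Y|^{-\beta_Y}\prod_{Y\subsetneq A\ne X}\rho_A^{-\beta_A},$$
where the $\rho_A$ are taken on $S(X/Y)$.

Fix $j$. By the expansion at $H_{Y\times X}$, there is a polynomial $p\ne0$, independent of $b$ and $\phi$, such that $p(x^Y\cdot\partial_{x^Y})u$ obeys the same bound with an extra factor $|x^Y|^j$ for $|x^Y|\le1$.

These bounds are integrable along $Y$. Denoting this integration by a bar, we get $\bar u\in L^2(X/Y)$ and $\hat N^c_{Y,b}(0)\bar u=\bar\phi$. Moreover, $p(-\lambda)$ times the Mellin transform of $\bar u$ extends holomorphically to $\beta_Y-j<\operatorname{Re}\lambda<\beta_Y'$.

At a point $\lambda$ of this strip with $p(-\lambda)\ne0$, the range of $I(\lambda)$ therefore contains the Mellin transform of every $\bar\phi$. These form a dense set, so $I(\lambda)$ is invertible. Hence the strip contains only finitely many points of $\Lambda_Y$. The same argument for $P^*$ and $Q^*$ treats the roots to the right. ∎

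## 7. Examples

*Proof of Theorem 1.1.* The operator $P=w^2\mathsf H$ is of the form (1.1). For $Y\neq0$, its models are $w_Y^2(\Delta_Y+\mathsf H^Y)$ and the conic operator $w^2\Delta$. Neither depends on $b$.

Consider first the weight $\beta_Y=c_Y/2-1$, for which $\varpi_\beta\simeq w$ and $P_\beta=w\mathsf Hw$. The conic models at $Y\neq0$ are bounded below, since Hardy's inequality gives
$$\langle w\Delta wu,u\rangle=\|\nabla(wu)\|^2\gtrsim\|u\|^2 .$$

A homogeneous solution $v$ in Definition 3.2 has $v/w$ locally in $L^2$ off the origin, and hence also $\nabla v$ by (4.1). It therefore extends across the subspaces $Y'$ as a weak solution, and is smooth on the sphere. So for $Y\neq0$ the roots are $-l$ and $c_Y-2+l$, with $l\in\mathbb N_0$. For $Y=0$ they are the points where the operator in condition (2) is not invertible.

By downward induction, (4.3) and Lemma 4.1 show that bounded plane waves of the non-conic models lie in $L^2$. Their absence is thus condition (1). The adjoint $P_\beta^*$ is the complex conjugate of $P_\beta$, so it imposes nothing further. By §4.2, the conditions at $Y\neq0$ do not change as the $\beta_Y$ vary in $(0,c_Y-2)$. Theorem 1.2 now gives all the assertions. ∎

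By the same Hardy inequality, condition (1) holds whenever all $V_Y\ge0$.

**Sharpness of the exponents.** Let $P=w^2\Delta$, with $c_Y\ge3$ for all $Y\ne X$, and let $\mathcal B=\prod(0,c_Y-2)$. Then $Q$ is a constant multiple of $|x-x'|^{2-n}w(x')^{-2}$. Its order at $H_{A\times B}$ is $n-2$ if $B\neq X$, and $n$ if $B=X$. With $\beta_X^\pm=0$, this equals $\dim B+\beta_B^+-\beta_A^-$ in every case. So no exponent in (1.2) can be improved.

**Failure of polyhomogeneity.** Let $X=\mathbb R^2_y\times\mathbb R^3_z$ and $\mathcal S=\{0,Y,X\}$ with $Y=\{z=0\}$. Consider
$$P=w^2(\Delta+a\langle z\rangle^{-2}),$$
where $0\le a\in C^\infty(\overline X)$ is not constant on $\partial\overline Y$. Hardy's inequality shows that $P$ is fully elliptic for $\beta_Y=\frac12$ and $\beta_0\notin\operatorname{Re}\Lambda_0$. Its roots at $(Y,b)$ are
$$\tfrac12\pm\sqrt{(l+\tfrac12)^2+a(b)},\qquad l\in\mathbb N_0 .$$
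They vary with $b$. By Theorem 1.2, the parametrix is conormal and satisfies (1.2), but it is not polyhomogeneous.
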